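\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\einf}{\operatorname*{ess\,inf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title[The converse of the volume test]{The Converse of the Volume Test for Quasilinear Elliptic Inequalities with Gradient Reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
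Qin, Sun and Xiao proved that $-\Delta_m u\ge u^p|\nabla u|^q$ has no nonconstant positive solution on a complete manifold if a certain volume integral diverges. We study the converse on a prescribed manifold. For $q\ge0$, their test is necessary and sufficient on every complete noncompact manifold with nonnegative Ricci curvature and on every noncompact normal cover of a closed manifold. For $0\le q\le m$, a Sobolev inequality on the balls about one point is enough. The restriction $q\ge0$ is optimal: for every $q<0$ the converse fails, for suitable $p$, on a manifold of positive Ricci curvature. Under nonnegative Ricci curvature and power--logarithmic volume growth, this failure affects only the logarithmic exponent. Without a curvature bound it is total: for every $q<0$, some metric uniformly equivalent to the Euclidean one admits no solution for any $p$.
\end{abstract}
\maketitle

\section{Introduction}
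\subsection{The problem on a prescribed manifold}
Let $M$ be a smooth, connected, complete, noncompact Riemannian manifold without boundary, of dimension $n\ge2$ and with volume measure $\mu$. Fix $o\in M$ and put $r=d(o,\cdot)$, $B_R=B(o,R)$ and $V(R)=\mu(B_R)$. For $m>1$ and $p,q\in\R$ we study positive solutions of
\begin{equation}\label{eq:main}
-\Delta_m u\ge u^p|\nabla u|^q,\qquad \Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u).
\end{equation}
The main theorem of Qin--Sun--Xiao \cite{QSX} concerns the range $p\ge0$, $m-1-p<q<m$. It says that a nonconstant solution can exist only if
\begin{equation}\label{eq:intro}
\int^\infty\frac{R^{(mp+q)/(m-1)-1}}{V(R)^{(p+q-m+1)/(m-1)}}\dd R<\infty .
\end{equation}
Their sharpness examples are model manifolds built around a chosen solution. As they point out in \cite[Remark 2.8]{QSX}, such examples do not decide whether \eqref{eq:intro} produces a solution on a given manifold. That is the question treated here.

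Some hypothesis is unavoidable. Short, very thin necks make a model manifold $m$-parabolic without changing the order of $V$, and then all positive $m$-superharmonic functions are constant.

\subsection{Volume tests and earlier converse results}
Sharp pointwise volume conditions are due to Grigor'yan--Sun \cite{GS} for $m=2$, $q=0$, and Sun--Xiao--Xu \cite{SXX} extended such conditions to all real $(p,q)$. For the integral test with $q=0$, see Qin--Sun \cite{QS} and the references there.

The closest earlier converse is that of Grigor'yan--Sun--Verbitsky \cite[Corollary 1.2]{GSV}. For $m=2$ and $q=0$ they show that \eqref{eq:intro} is equivalent to existence, assuming volume doubling and two-sided Li--Yau bounds for the Green function. This includes $\Ric\ge0$. Gu--Huang--Sun \cite{GHS} prove a fractional analogue. Both papers represent solutions by a linear Green operator and have no gradient term.

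\subsection{Contributions, methods, and sharpness}
We prove the converse for every $m>1$ and $0\le q\le m$ under either a centred Sobolev inequality or a Faber--Krahn inequality. Neither a Poincar\'e nor a Harnack inequality is assumed. A lower Ricci bound adds the range $q>m$. The proof first solves an equation with no gradient term, by the level-set methods of De Giorgi and Stampacchia. Related upper bounds for $m$-Green functions were obtained by Holopainen \cite{Hol} and Mari--Rigoli--Setti \cite{MRS}. A concave change of unknown, in the manner of Kazdan and Kramer, then creates the gradient term. At each scale its concavity is set equal to the mass of the source, and this choice loses nothing in \eqref{eq:intro}.

One would expect the converse to hold for all real $q$ when $\Ric\ge0$. We disprove this. Near the tip of a narrow cone every $m$-harmonic function has a very small gradient, so a negative power of $|\nabla u|$ demands source mass that $V$ does not see. The insertion of conical points into a warped product follows an idea of Hupp--Naber--Wang \cite{HNW}. Fast vanishing of harmonic functions at the tip of a metric horn was used by Deng--Zhao \cite{DZ}. The final summation over scales is the mass recurrence of \cite{QS,QSX}.

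Section~\ref{sec:results} contains the statements and Section~\ref{sec:pot} the potential estimates. Solutions are constructed in Section~\ref{sec:exist} for $q\ge0$ and in Section~\ref{sec:neg} for $q<0$. The counterexamples occupy Section~\ref{sec:sharp}.

\section{Main results}\label{sec:results}
\subsection{Weak solutions, parameter regions, and the volume integral}
\begin{definition}
A \emph{solution} of \eqref{eq:main} is a function $u\in W^{1,m}_{\rm loc}(M)$, locally bounded between positive constants, such that $u^p|\nabla u|^q\in L^1_{\rm loc}(M)$ and \eqref{eq:main} holds against nonnegative tests in $\Lip_c(M)$. Here $0^0=1$, and $0^q=\infty$ for $q<0$. The \emph{Liouville property} means that there is no nonconstant solution.
\end{definition}
This is the larger of the two classes used in \cite{QSX}. The smaller one requires $u\in C^1$. Let $G=G_1\cup G_2\cup G_3$, where, as in \cite{SXX},
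\[
G_1=\{p\ge0,\ m-1-p<q<m\},\quad G_2=\{q\ge m\},\quad G_3=\{p<0,\ m-1<q<m\}.
\]
For $(p,q)\in G_1$ and a positive increasing function $W$, put
\[
Q=\frac{mp+q}{m-1},\qquad \gamma=\frac{p+q-m+1}{m-1},\qquad D=\frac Q\gamma,\qquad
\I(W)=\int_1^\infty\frac{R^{Q-1}}{W(R)^\gamma}\dd R .
\]
In $G_2$ use these formulas with $(0,m)$ in place of $(p,q)$, and in $G_3$ use them with $(0,q)$. Note that $D>m$ in $G_1$. We rely on the following known result.

\begin{theorem}[{\cite[Theorems 2.3, 2.4, 2.9, 2.10, Propositions 2.5, 8.2]{QSX}}]\label{thm:QSX}
The Liouville property holds if $(p,q)\in G$ and $\I(V)=\infty$. It also holds if $(p,q)\notin G$ and $V$ grows at most polynomially.
\end{theorem}

\subsection{Nonnegative gradient exponents}
The centred Sobolev inequality asks for constants $\chi>1$ and $C$ such that
\begin{equation}\label{eq:S}\tag{S}
\Big(\fint_{B_R}|\varphi|^{m\chi}\Big)^{1/\chi}\le CR^m\fint_{B_R}|\nabla\varphi|^m
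\qquad(R\ge1,\ \varphi\in\Lip_c(B_R)).
\end{equation}
It follows from volume doubling and the $L^m$ Poincar\'e inequality \cite[Chapters 4, 5]{BB}. In particular it holds, uniformly on all balls, if $\Ric\ge0$ \cite[Chapter 5]{SC}.

\begin{theorem}[Exactness of the volume test]\label{thm:S}
Assume \eqref{eq:S}, and let $p\in\R$, $q\ge0$. If $q>m$, assume also that the Ricci curvature is bounded below. The following are equivalent:
\begin{enumerate}
\item the Liouville property fails;
\item \eqref{eq:main} has a bounded nonconstant $C^1$ solution;
\item $(p,q)\in G$ and $\I(V)<\infty$.
\end{enumerate}
\end{theorem}

The second existence criterion involves no doubling property.

\begin{theorem}[A Faber--Krahn test]\label{thm:FK}
Let $W$ be an increasing bijection of $(0,\infty)$ with $W(R)\ge cR^N$ on $(0,1]$ for some $c,N>0$. Suppose that, for all $R>0$ and $\varphi\in\Lip_c(M)$,
\begin{equation}\label{eq:FK}\tag{FK}
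\mu\{\varphi\ne0\}\le W(R)\quad\Longrightarrow\quad\int_M|\varphi|^m\le CR^m\int_M|\nabla\varphi|^m .
\end{equation}
Let $(p,q)\in G$ and $q\ge0$. If $q>m$, assume that the Ricci curvature is bounded below. If $\I(W)<\infty$, then \eqref{eq:main} has a bounded nonconstant $C^1$ solution.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\Ric\ge0$, or that $M$ is a normal Riemannian cover of a closed manifold. For every $(p,q)\in G$ with $q\ge0$, the Liouville property holds if and only if $\I(V)=\infty$.
\end{corollary}

\subsection{Negative gradient exponents}
Volume asymptotics refer to $R\to\infty$. If $V(R)\asymp R^D(\log R)^b$, then $\I(V)<\infty$ exactly when $b\gamma>1$.

\begin{theorem}[Failure of the converse in positive Ricci curvature]\label{thm:ric}
Let $(p,q)\in G_1$, $q<0$ and $D>3$. Let $k\ge2$ be an integer with $k>D-3$, and let
\[
1<b\gamma<1+\frac{|q|}m .
\]
Then $\R^3\times\Sph^k$ carries a complete metric with $\Ric>0$ and $V(R)\asymp R^D(\log R)^b$ for which \eqref{eq:main} has no solution.
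\end{theorem}
For every $m>1$ and $q<0$, the condition $D>3$ holds when $p$ is close to $m-1-q$. If $m\ge3$, it holds throughout $G_1$. Thus Corollary~\ref{cor} extends to no negative $q$. The critical power $D$ nevertheless survives.

\begin{theorem}[Existence with a logarithmic margin]\label{thm:neg}
Let $(p,q)\in G_1$ and $q<0$. Suppose that $\Ric\ge0$ and $V(R)\asymp R^d(\log R)^b$, where either $d>D$, or $d=D$ and
\[
b\gamma>1+\frac{2|q|}{m-1}.
\]
Then \eqref{eq:main} has a nonconstant locally Lipschitz solution.
\end{theorem}
Together with Theorems~\ref{thm:QSX} and~\ref{thm:S}, this settles the whole $(p,q)$-plane when $\Ric\ge0$ and $V(R)\asymp R^d$: a nonconstant solution exists if and only if $(p,q)\in G$ and $d>D$. Here doubling and the Poincar\'e inequality cannot replace the curvature hypothesis.

\begin{theorem}[Instability under uniform equivalence]\label{thm:bilip}
For every $m>1$, $q<0$ and $n\ge2$, there is a smooth metric on $\R^n$, uniformly equivalent to the Euclidean metric, for which \eqref{eq:main} has no solution for any $p\in\R$.
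\end{theorem}

\subsection{Comparison with earlier conclusions}
Table~\ref{tab} records whether $\I(V)<\infty$ implies existence for $(p,q)\in G$.
\begin{table}[htbp]
\centering\small
\caption{The converse of the volume test.}\label{tab}
\begin{tabular}{llll}
\toprule
Geometry&Exponents&Converse&Source\\
\midrule
Doubling and Li--Yau Green bounds&$m=2$, $q=0$&true&\cite{GSV}\\
\eqref{eq:S}&$0\le q\le m$&true&Theorem~\ref{thm:S}\\
$\Ric\ge0$, or a normal cover&$q\ge0$&true&Corollary~\ref{cor}\\
\eqref{eq:S}&$q<0$&false&Theorem~\ref{thm:bilip}\\
$\Ric>0$&$q<0$, $D>3$&false&Theorem~\ref{thm:ric}\\
\bottomrule
\end{tabular}
\end{table}

\section{Potential estimates}\label{sec:pot}
\subsection{Dirichlet problems and scales}
Let $\Omega\Subset M$ be a smooth domain and $h\ge0$ a bounded function. Write $w_{\Omega,h}$ for the solution of $-\Delta_mw=h$ in $W_0^{1,m}(\Omega)$, extended by zero. It is nonnegative, Lipschitz \cite{Lie}, and nondecreasing in both $\Omega$ and $h$. Suppose that $\Omega_l\uparrow M$, that $h_l\uparrow h\not\equiv0$, and that $h_l$ and $w_{\Omega_l,h_l}$ are uniformly bounded. By the interior $C^{1,\alpha}$ estimates \cite{Tol}, the limit $w$ of $w_{\Omega_l,h_l}$ is a $C^1$ solution of $-\Delta_mw=h$ on $M$. It is positive by the strong minimum principle.

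We use the scales
\[
R_j=2^j,\quad v_j=V(R_j)\quad\text{under \eqref{eq:S}};\qquad
R_j=W^{-1}(2^{j+1}),\quad v_j=2^j\quad\text{under \eqref{eq:FK}}.
\]
In both cases put, for $j\ge0$,
\[
g_j=(R_j^m/v_j)^{1/(m-1)},\qquad \Gamma_j=\sum_{i\ge j}g_i .
\]

\subsection{Pointwise decay from the Sobolev inequality}
Assume \eqref{eq:S}. We first recall why
\begin{equation}\label{eq:doubling}
(1+c)v_j\le v_{j+1}\le Cv_j .
\end{equation}
For $B(x,s)\subset B_R$ put $y(s)=\mu(B(x,s))/V(R)$. Testing \eqref{eq:S} with $(s-d(x,\cdot))_+$ gives $y(s)\ge c(s/R)^my(s/2)^{1/\chi}$. Since $y(2^{-l}s)^{\chi^{-l}}\to1$, iteration yields $y(R/4)\ge c$ whenever $r(x)\le3R/4$. The choices $r(x)=3R/4$ and $x=o$ give \eqref{eq:doubling}. In particular $V$ grows at most polynomially, $g_j\asymp g_{j+1}$, and $\Gamma_j\asymp\Gamma_{j+1}$.

Put $A_{-1}=\emptyset$, $A_0=B_1$, and $A_j=B_{R_j}\setminus B_{R_{j-1}}$ for $j\ge1$.

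\begin{lemma}\label{lem:S}
Assume \eqref{eq:S} and $\Gamma_0<\infty$. There is $K$, independent of $\Omega$ and $h$, with the following property. If $\int h\le1$ and $0\le h\le1/v_j$ on each $A_j$, then $w_{\Omega,h}\le K\Gamma_j$ on each $A_j$.
\end{lemma}
\begin{proof}
Write $w=w_{\Omega,h}$.

\emph{Step 1: a bound outside a set of small density.} For $\delta\in(0,1)$ let
\[
t_j=\inf\{t\ge0:\mu(B_{R_j}\cap\{w>t\})\le\delta v_j\}.
\]
Suppose $\tau=t_j-t_{j+1}>0$, and put $\psi=\min\{(w-t_{j+1})_+/\tau,1\}$. Testing the equation with $\psi$ gives $\int|\nabla\psi|^m\le\tau^{1-m}$. Moreover $\psi=1$ on a subset of $B_{R_j}$ of measure at least $\delta v_j$, while $\mu(B_{R_{j+1}}\cap\{\psi>0\})\le\delta v_{j+1}$. Apply \eqref{eq:S} to $\zeta\psi$, where $\zeta$ is the linear cutoff between $B_{R_j}$ and $B_{R_{j+1}}$. This gives
\[
\delta^{1/\chi}\le C(g_j/\tau)^{m-1}+C\delta .
\]
For all small $\delta$ the last term is absorbed, so $t_j-t_{j+1}\le C_\delta g_j$. As $w$ has compact support, $t_j=0$ for large $j$. Hence $t_j\le C_\delta\Gamma_j$.

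\emph{Step 2: a maximum estimate on annuli.} With $A_j^*=A_{j-1}\cup A_j\cup A_{j+1}$, we claim that for every $t\ge0$
\begin{equation}\label{eq:DG}
\sup_{A_j}w\le t+g_j+C\Big(\frac1{v_j}\int_{A_j^*}(w-t)_+^m\Big)^{1/m}.
\end{equation}
Let $E_l\subset A_j^*$ be the $2^{-l-2}R_j$-neighbourhood of $A_j$, and let $\zeta_l$ be the linear cutoff between $E_{l+1}$ and $E_l$. For $L\ge g_j$ put
\[
k_l=t+(1-2^{-l})L,\qquad Y_l=\frac1{L^mv_j}\int_{E_l}(w-k_l)_+^m .
\]
On $A_j^*$ we have $h\le CL^{m-1}R_j^{-m}$, and on $\{w>k_{l+1}\}$ we have $L\le2^{l+1}(w-k_l)$. The test $\zeta_l^m(w-k_{l+1})_+$ therefore gives
\[
\int\big|\nabla\big(\zeta_l(w-k_{l+1})_+\big)\big|^m\le C2^{lm}R_j^{-m}L^mv_jY_l .
\]
Also $\mu(E_l\cap\{w>k_{l+1}\})\le C2^{lm}v_jY_l$. H\"older's inequality and \eqref{eq:S} on $B_{R_{j+1}}$ yield $Y_{l+1}\le C4^{lm}Y_l^{2-1/\chi}$. So $Y_l\to0$ if $Y_0$ is below a fixed constant. The least $L\ge g_j$ that ensures this gives \eqref{eq:DG}.

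\emph{Step 3: absorption across all scales.} The number $K_\Omega=\sup_j\Gamma_j^{-1}\sup_{A_j}w$ is finite. Take $t=t_{j+1}$ in \eqref{eq:DG}. The integrand is at most $(CK_\Omega\Gamma_j)^m$ and vanishes outside a set of measure at most $\delta v_{j+1}$. Thus $K_\Omega\le C_\delta+C\delta^{1/m}K_\Omega$, with $C$ independent of $\delta$. A small fixed $\delta$ completes the proof.
\end{proof}

\subsection{Distribution functions under the Faber--Krahn inequality}
\begin{lemma}\label{lem:FK}
Assume \eqref{eq:FK}, with $W$ as in Theorem~\ref{thm:FK}, and $\Gamma_0<\infty$. There is $K$ such that, whenever $0\le h\le1$ and $\int h\le1$,
\[
w_{\Omega,h}\le K\Gamma_0,\qquad \mu\{w_{\Omega,h}>K\Gamma_j\}\le2^j\quad(j\ge0).
\]
\end{lemma}
\begin{proof}
Write $w=w_{\Omega,h}$. For $j\in\mathbb Z$ let $t_j=\inf\{t\ge0:\mu\{w>t\}\le2^j\}$. If $\tau=t_j-t_{j+1}>0$, put $\psi=\min\{(w-t_{j+1})_+,\tau\}$. Then $\mu\{\psi\ne0\}\le2^{j+1}=W(R_j)$, and
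\[
2^j\tau^m\le\int\psi^m\le CR_j^m\int|\nabla\psi|^m=CR_j^m\int h\psi\le CR_j^m\tau\min\{1,2^{j+1}\}.
\]
Hence $\tau\le Cg_j$ for $j\ge0$. For $j<0$ we get $\tau\le CR_j^{m/(m-1)}$, which is summable because $R_j\le C2^{j/N}$. Now sum, using that $t_j=0$ for large $j$ and $t_j\to\sup w$ as $j\to-\infty$.
\end{proof}

\subsection{Standard local estimates}
Wang and Zhang \cite{WZ} proved that if $\Ric\ge-K_0$ with $K_0\ge0$, and $H>0$ is $m$-harmonic in $B(x,t)$, then
\begin{equation}\label{eq:WZ}
|\nabla H|\le C(n,m)\big(t^{-1}+\sqrt{K_0}\big)H\quad\text{in }B(x,t/2).
\end{equation}
The rest of this subsection is needed only for $q<0$. Monotonicity and Young's inequality give
\begin{equation}\label{eq:mono}
\mathcal E(\xi,\xi'):=\langle|\xi|^{m-2}\xi-|\xi'|^{m-2}\xi',\xi-\xi'\rangle\ge\max\{0,\tfrac12|\xi|^m-C|\xi'|^m\}.
\end{equation}
Suppose that $M$ satisfies doubling and the $L^m$ Poincar\'e inequality. Let $u>0$ be $m$-superharmonic on $M$, let $B$ be a ball, and let $H$ be $m$-harmonic in $2B$. For some $s>m-1$ and every $\sigma>0$,
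\begin{equation}\label{eq:harnack}
\Big(\fint_Bu^s\Big)^{1/s}\le C\einf_Bu,\qquad \sup_B|H|\le C_\sigma\Big(\fint_{2B}|H|^\sigma\Big)^{1/\sigma};
\end{equation}
see \cite[Chapters 8, 9]{BB} and \cite{KM}. If $\Ric\ge0$, then $s$ depends only on $n$ and $m$.

Let $u$ also be locally bounded between positive constants, and let $\nu=-\Delta_mu$ be its Riesz measure. For a cutoff $\zeta$ and $a>0$, the tests $u^{-a}\zeta^m$ and $\zeta^m$ give
\begin{gather}
E:=\int\zeta^mu^{-1-a}|\nabla u|^m\le C\int u^{m-1-a}|\nabla\zeta|^m,\label{eq:cacc}\\
\int\zeta^m\dd\nu\le mE^{1-1/m}\Big(\int u^{(1+a)(m-1)}|\nabla\zeta|^m\Big)^{1/m}.\notag
\end{gather}
Taking $a$ small and using \eqref{eq:harnack} on $B_{2R}$, we obtain
\begin{equation}\label{eq:flux}
\nu(B_R)\le CV(R)R^{-m}\big(\einf_{B_R}u\big)^{m-1}.
\end{equation}

\section{Proofs of the existence criteria for $q\ge0$}\label{sec:exist}
In Theorem~\ref{thm:S}, (2) trivially implies (1), and (1) implies (3) by Theorem~\ref{thm:QSX} and \eqref{eq:doubling}. We prove the remaining implication together with Theorem~\ref{thm:FK}. In either setting the integral hypothesis gives
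\begin{equation}\label{eq:series}
\sum_{j\ge0}R_j^Qv_j^{-\gamma}<\infty .
\end{equation}
Under \eqref{eq:S} this follows from the monotonicity of $V$. Under \eqref{eq:FK}, write $R_j^Q=Q\int_0^{R_j}R^{Q-1}\dd R$ and sum first in $j$. The series is then at most $C\int_0^\infty R^{Q-1}\min\{1,W(R)^{-\gamma}\}\dd R$.

\subsection{The superhomogeneous region}
Let $(p,q)\in G_1$ with $q\ge0$, and put $\theta=q/m\in[0,1)$. Then $p+\theta>0$, and
\[
g_j^{p+\theta}v_j^{1-\theta}=R_j^Qv_j^{-\gamma}.
\]

\paragraph{Step 1: summation of the tails.}
Put $\epsilon=(1-\theta)/(2(p+\theta))$. Since $v_{j+1}\ge(1+c)v_j$, we have $\Gamma_j\le C\sup_{i\ge j}g_i(v_i/v_j)^\epsilon$. Therefore
\[
\Gamma_j^{p+\theta}v_j^{1-\theta}\le C\sum_{i\ge j}g_i^{p+\theta}v_i^{1-\theta}(v_j/v_i)^{(1-\theta)/2}.
\]
By \eqref{eq:series} the right side is summable in $j$. In particular $\Gamma_0<\infty$. With $K$ from Lemma~\ref{lem:S} or Lemma~\ref{lem:FK}, define
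\begin{equation}\label{eq:aj}
T_j=K\Gamma_j,\qquad a_j=c_0T_j^{p+\theta}v_j^{1-\theta},
\end{equation}
where $c_0>0$ is so small that $\sum_ja_j\le1/8$.

\paragraph{Step 2: an equation without a gradient term.}
We find a bounded positive $w\in C^1(M)$ with $-\Delta_mw=h$ such that every $x\in M$ has an index $j\ge0$ with
\begin{equation}\label{eq:key}
w(x)\le T_j,\qquad h(x)\ge a_j/v_j .
\end{equation}
Under \eqref{eq:S}, take $h=a_j/v_j$ on $A_j$ and let $\Omega\uparrow M$ in Lemma~\ref{lem:S}.

Under \eqref{eq:FK}, note that $a_j2^{-j}=c_0T_j^{p+\theta}2^{-j\theta}$ decreases to zero. Let $f$ be continuous and nondecreasing on $[0,\infty)$, constant on $[T_1,\infty)$, with $f(0)=0$ and $f(T_{j+1})=a_j2^{-j}$. Any $w\ge0$ satisfying the conclusions of Lemma~\ref{lem:FK} has $f(w)\le1/8$ and
\[
\int f(w)\le\sum_{j\ge0}a_j2^{-j}\mu\{w>T_{j+2}\}\le4\sum_{j\ge0}a_j\le\tfrac12 .
\]
Fix $h_0\not\equiv0$ with $0\le h_0\le1/2$ and $\int h_0\le1/2$, and an exhaustion $\Omega_l$. Put $w_0=0$ and $w_l=w_{\Omega_l,\,f(w_{l-1})+h_0}$. By induction, the sequence is nondecreasing and Lemma~\ref{lem:FK} applies to every term. Its limit satisfies $0<w\le T_0$ and $-\Delta_mw=f(w)+h_0$. Then \eqref{eq:key} holds for the index with $T_{j+1}<w(x)\le T_j$.

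\paragraph{Step 3: a concave change of unknown.}
Define $\Phi\in C^2(0,\infty)$ by
\[
\Phi(0+)=0,\qquad \Phi'(t)^{m-1}=1+\sum_{i\ge0}a_ie^{-t/T_i}.
\]
As $1\le\Phi'\le C$, the function $u=\Phi(w)$ satisfies $u\asymp w$ and $|\nabla u|\asymp|\nabla w|$. Testing the equation for $w$ with $\Phi'(w)^{m-1}\varphi$ shows that, weakly,
\[
-\Delta_mu=\Phi'(w)^{m-1}h+|\nabla w|^m\sum_{i\ge0}\frac{a_i}{T_i}e^{-w/T_i}.
\]
At a given point take $j$ from \eqref{eq:key}. By $X+Y\ge X^{1-\theta}Y^\theta$ and \eqref{eq:aj}, the right side is at least
\[
\frac{a_j}{e}\Big(\frac1{v_j}+\frac{|\nabla w|^m}{T_j}\Big)
\ge\frac{a_j|\nabla w|^q}{e\,v_j^{1-\theta}T_j^\theta}
=\frac{c_0}{e}T_j^p|\nabla w|^q\ge c\,u^p|\nabla u|^q .
\]
Since $p+q>m-1$, a small multiple of $u$ solves \eqref{eq:main}. It is bounded and $C^1$, and it is nonconstant because $h>0$.

\subsection{The other two regions}
If $(p,q)\in G_3$, then $(0,q)\in G_1$. Let $u$ be the solution just found for $(0,q)$. Then $1+u$ solves \eqref{eq:main}, because $(1+u)^p\le1$.

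If $(p,q)\in G_2$, then \eqref{eq:series} reads $\Gamma_0<\infty$. Either lemma, applied to a small compactly supported $h\not\equiv0$, gives a bounded positive $w\in C^1(M)$ with $-\Delta_mw=h$. If the Ricci curvature is bounded below, \eqref{eq:WZ} on unit balls shows that $\nabla w$ is bounded. For $0<\epsilon\le1$, the function $u=1+\epsilon(1-e^{-w})$ satisfies
\[
1\le u\le2,\qquad|\nabla u|\le|\nabla w|,\qquad-\Delta_mu\ge(m-1)\epsilon^{-1}|\nabla u|^m .
\]
For small $\epsilon$ it solves \eqref{eq:main}. The gradient bound is needed only when $q>m$. Theorems~\ref{thm:S} and~\ref{thm:FK} are proved.

\subsection{Proof of Corollary~\ref{cor}}
If $\Ric\ge0$, then \eqref{eq:S} holds and Theorem~\ref{thm:S} applies. On a normal cover of a closed manifold, smooth precompact open sets satisfy
\[
\operatorname{Area}(\partial\Omega)\ge c\,\mu(\Omega)/R\qquad\text{whenever }\mu(\Omega)\le cV(R).
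\]
For large volumes this is the theorem of Coulhon--Saloff-Coste \cite{CSC}. For bounded volumes it is the Euclidean-type isoperimetric inequality given by bounded geometry. The coarea formula for $|\varphi|^m$ and H\"older's inequality then give \eqref{eq:FK} with $W=cV$. The Ricci curvature is bounded, so Theorems~\ref{thm:QSX} and~\ref{thm:FK} finish the proof.

\section{Existence for negative gradient exponents}\label{sec:neg}
This section proves Theorem~\ref{thm:neg}, and $\Ric\ge0$ throughout. We now need a \emph{lower} bound for the gradient. It comes from taking minima over balls, a device familiar from Caffarelli's work on free boundaries \cite{Caf}. Put $w_\delta(x)=\min_{\overline B(x,\delta)}w$. An \emph{upper support} for a function $u$ at $x$ is a smooth function $\psi\ge u$, defined near $x$, with $\psi(x)=u(x)$.

\subsection{Minima over balls and upper supports}
\begin{lemma}\label{lem:ball}
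Let $w\in C^1(M)$ solve $-\Delta_mw=h$, where $h$ is smooth and $h\ge\Lambda>0$ on $\overline B(x,\delta)$. Then $w_\delta$ has an upper support $\psi$ at $x$ with
\[
-\Delta_m\psi(x)\ge\Lambda,\qquad|\nabla\psi(x)|^{m-1}\ge\Lambda\delta/n .
\]
\end{lemma}
\begin{proof}
Let $y$ minimize $w$ on $\overline B(x,\delta)$, and put $m'=m/(m-1)$. By Laplacian comparison, the function
\[
\underline w=w(y)+\frac1{m'}\Big(\frac\Lambda n\Big)^{1/(m-1)}\big(\delta^{m'}-d(x,\cdot)^{m'}\big)
\]
satisfies $-\Delta_m\underline w=\frac\Lambda{2n}\Delta d(x,\cdot)^2\le\Lambda$ weakly. Hence $w\ge\underline w$ in the ball, and so $d(x,y)=\delta$. Let $\sigma$ be a unit-speed minimizing geodesic from $x$ to $y$. Every direction making an acute angle with $-\sigma'(\delta)$ points into the ball, so $\nabla w(y)=-|\nabla w(y)|\sigma'(\delta)$. Comparison with $\underline w$ along $\sigma$ gives $|\nabla w(y)|^{m-1}\ge\Lambda\delta/n$. In particular $w$ is smooth near $y$.

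Use Fermi coordinates $(t,z)$ along $\sigma$. The Christoffel symbols vanish on $z=0$, and $|\partial_t|^2=1-\langle \mathrm{Rm}(z,\sigma')\sigma',z\rangle+O(|z|^3)$. Starting at $(t,z)$ near $(0,0)$, follow the $t$-line for length $\delta$. The endpoint is $(S(t,z),z)$, where $S$ is smooth and
\[
S(t,z)=t+\delta+\tfrac12\int_0^\delta\langle \mathrm{Rm}(z,\sigma')\sigma',z\rangle+O(|(t,z)|^3).
\]
Then $\psi(t,z)=w(S(t,z),z)$ is an upper support for $w_\delta$ at $x$. The derivatives $\psi_t,\psi_z,\psi_{tt}$ at $x$ equal those of $w$ at $y$, while
\[
\Delta_z\psi(x)=\Delta_zw(y)-|\nabla w(y)|\int_0^\delta\Ric(\sigma',\sigma')\le\Delta_zw(y).
\]
Hence $\Delta_m\psi(x)=|\psi_t|^{m-2}\big((m-1)\psi_{tt}+\Delta_z\psi\big)\le\Delta_mw(y)\le-\Lambda$.
\end{proof}

The next lemma is a version of Richberg's patching argument.

\begin{lemma}\label{lem:patch}
Let $u>0$ be continuous. Suppose that at every $x$ it has an upper support $\psi_x$ such that $\nabla\psi_x\ne0$ and $-\Delta_m\psi_x>\psi_x^p|\nabla\psi_x|^q$ at $x$. Then \eqref{eq:main} has a nonconstant locally Lipschitz solution.
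\end{lemma}
\begin{proof}
Choose a small closed ball $K_x$ about $x$, of radius at most $1$, and then a small $\epsilon_x>0$. The function $\tilde\psi_x=\psi_x+d(x,\cdot)^4-\epsilon_x$ is a smooth positive solution on $K_x$ without critical points, and $\tilde\psi_x>u$ on $\partial K_x$. The open sets $K_x\cap\{\tilde\psi_x<u\}$ cover $M$. Take a subcover for which the balls $K_x$ are locally finite, and let $\tilde u$ be the pointwise minimum of those selected functions that are defined at the point. Since $\tilde u<u$, no $\tilde\psi_x$ attains the minimum near $\partial K_x$. So $\tilde u$ is locally a minimum of finitely many smooth solutions without critical points.

It remains to see that the minimum of two Lipschitz solutions $u_1,u_2$ is a solution. Put $\vartheta=\min\{1,(u_2-u_1)_+/\epsilon\}$. Test the two inequalities with $\varphi\vartheta$ and $\varphi(1-\vartheta)$, respectively, and add. The terms containing $\nabla\vartheta$ have nonpositive sum by \eqref{eq:mono}. Drop them and let $\epsilon\downarrow0$.
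\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}
\paragraph{Step 1: an auxiliary potential.}
Fix $\alpha<1$ close to $1$ and a small $\epsilon>0$, and in this proof put $a_i=(i+1)^{-1-\epsilon}$. Let $g(R)=(R^m/V(R))^{1/(m-1)}$ for $R\ge1$. Because $d>m$, we have $\Gamma_j\asymp g_j$, and $g(R)\asymp g(R')$ forces $R\asymp R'$. Choose a small smooth $h$ with $h\asymp a_j/v_j$ on $A_j$. Lemma~\ref{lem:S} and \eqref{eq:flux} give a $C^1$ solution of $-\Delta_mw=h$ with $w\asymp g(1+r)$. After scaling $w$ and $h$ we may assume $w\le1$.

For $i\ge0$ choose $\varrho_i\ge1$ with $g(\varrho_i)=2^{-i}g(1)$, so that $\log(2\varrho_i)\asymp i+1$. Put $E_i=\{2^{-i-1}\le w\le2^{-i+1}\}$. For $x\in E_i$ and a small fixed $c_1$, we have on $B(x,c_1\varrho_i)$
\[
1+r\asymp\varrho_i,\qquad w\asymp2^{-i},\qquad h\asymp a_i/V(\varrho_i).
\]

\paragraph{Step 2: an oscillation estimate.}
We claim that
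\begin{equation}\label{eq:osc}
0\le w-w_{\tau\varrho_i}\le C\tau^\alpha2^{-i}\quad\text{on }E_i\qquad(0<\tau\le c).
\end{equation}
Divide distances by $\varrho_i$ and multiply $w$ by $2^i$. Then $w\asymp1$ and $h\le C$ on $B(x,c_1)$. For $z\in B(x,c_1/4)$ and $t\le c_1/4$, put $e(t)=\fint_{B(z,t)}|\nabla w|^m$. By \eqref{eq:cacc}, $e(c_1/4)\le C$.

Let $H$ be the $m$-harmonic replacement of $w$ in $B(z,t)$. Its energy is at most that of $w$. The Poincar\'e inequality, \eqref{eq:harnack} and \eqref{eq:WZ} give $|\nabla H|^m\le C(n,m)e(t)$ on $B(z,t/4)$. Testing with $w-H$ and using the Sobolev inequality gives $\fint_{B(z,t)}\mathcal E(\nabla w,\nabla H)\le Ce(t)^{1/m}$. For $\vartheta\le1/4$, \eqref{eq:mono} and Bishop--Gromov comparison now yield
\[
e(\vartheta t)\le C(n,m)e(t)+C\vartheta^{-n}e(t)^{1/m}\le C_2e(t)+C_\vartheta,
\]
with $C_2\ge2$ independent of $\vartheta$. Choose $\vartheta$ with $C_2\le\vartheta^{-m(1-\alpha)}$. Iteration gives $e(t)\le Ct^{-m(1-\alpha)}$. The Poincar\'e inequality on dyadic balls (Morrey's lemma) then gives \eqref{eq:osc}.

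\paragraph{Step 3: gluing the scales.}
Let $\Phi(t)=t+\sum_ia_i2^{-i}(1-e^{-2^it})$, and let $\ell_i$ be the affine function tangent to $\Phi$ at $2^{-i}$. We have $1\le\Phi'\le C$, and $-\Phi''\ge e^{-2}a_i2^i$ on $(0,2^{1-i}]$. Thus $\ell_i-\Phi\ge ca_i2^{-i}$ at both points $2^{-i\pm1}$. Put
\[
\delta_i=c_2a_i^{1/\alpha}\varrho_i,\qquad u_i=\ell_i(w_{\delta_i}),\qquad u(x)=\min\{u_i(x):x\in E_i\}.
\]
Take $c_2$ small. At a point where $w=2^{-i'}$ with $i'=i\pm1$, \eqref{eq:osc} gives $u_i>\Phi(w)=\ell_{i'}(w)\ge u_{i'}$. So the index $i$ is inactive near $\partial E_i$, and $u$ is continuous and positive.

Let $i$ be active at $x$. Composing the support from Lemma~\ref{lem:ball} with $\ell_i$ gives an upper support $\psi$ for $u$ at $x$ such that, at $x$,
\[
\psi\le Cg(\varrho_i),\qquad-\Delta_m\psi\ge\frac{ca_i}{V(\varrho_i)},\qquad|\nabla\psi|^{m-1}\ge\frac{ca_i^{1+1/\alpha}\varrho_i}{V(\varrho_i)} .
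\]
Since $p>0>q$, it follows that
\[
\frac{\psi^p|\nabla\psi|^q}{-\Delta_m\psi}\le C\,\frac{\varrho_i^Q}{V(\varrho_i)^\gamma}\,a_i^{-1-(1+1/\alpha)|q|/(m-1)} .
\]
The factor $\varrho_i^QV(\varrho_i)^{-\gamma}$ decays exponentially in $i$ if $d>D$, and is comparable to $(i+1)^{-b\gamma}$ if $d=D$. By hypothesis, the right side is bounded when $1-\alpha$ and $\epsilon$ are small. Lemma~\ref{lem:patch}, applied to a small multiple of $u$, proves the theorem.

\section{Sharpness and narrow-cone constructions}\label{sec:sharp}
\subsection{Source mass behind a long neck}
Fix $n_0\ge2$, $k\ge2$ and $K\ge1$. A \emph{neck of length $L$} is a chain of precompact domains $U_0\Supset U_1\Supset\dots\Supset U_L$ with the following property. After a constant rescaling, each shell $\overline{U_l}\setminus U_{l+1}$ is $K$-bi-Lipschitz to $[0,1]\times\Sph^{n_0-1}\times F_l$, with ends $\partial U_l$ and $\partial U_{l+1}$. Here $F_l$ is a point or a round $k$-sphere of radius at most $1$.

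These products satisfy a uniform $L^m$ Poincar\'e inequality, since shrinking $F_l$ multiplies the measure by a constant and increases gradients. Let $H\in W^{1,m}(U_0)$ be $m$-harmonic. Caccioppoli's inequality, applied to $H$ minus its mean on the shell, gives
$\int_{U_{l+1}}|\nabla H|^m\le C\int_{U_l\setminus U_{l+1}}|\nabla H|^m$.
Widman's hole-filling argument turns this into
\begin{equation}\label{eq:decay}
\int_{U_l}|\nabla H|^m\le e^{-\lambda l}\int_{U_0}|\nabla H|^m,\qquad\lambda=\lambda(m,n_0,k,K)>0 .
\end{equation}
In the next lemma $\mu$ may be any constant multiple of the Riemannian measure.

\begin{lemma}\label{lem:neck}
Let $q<0$, $0<\beta<|q|/m$ and $s>0$. There is $\kappa\in(0,\frac12]$, depending only on $q,\beta,s,m,n_0,k,K$, with the following property. Let $U$ be a precompact domain containing a neck of length $L$. Let $v\in W^{1,m}(U)$ satisfy $-\Delta_mv=\nu\ge0$, and let $H\le v$ be its $m$-harmonic replacement in $U$. Suppose that $e^{-\lambda L}\le\eta\le1$ and
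\[
\mu(U_l)\ge C_0^{-1}e^{-(n_0+1)\kappa l}\ \ (l\le L),\qquad
\int_{U_0}|\nabla H|^m+\int_U(v-H)^s\le C_0,\qquad\nu(U)\le C_0\eta .
\]
Then $\int_U|\nabla v|^q\ge c\eta^{-\beta}$, where $c>0$ depends only on $C_0$ and the parameters above.
\end{lemma}
\begin{proof}
Put $l=\lceil\lambda^{-1}\log(1/\eta)\rceil\le L$ and $\epsilon=(n_0+1)\kappa/\lambda$. Then $\mu(U_l)\ge c\eta^\epsilon$. Take $T=C\eta^{-\epsilon/s}$ with $C$ large. By Chebyshev's inequality, $E=U_l\cap\{v-H<T\}$ also has measure at least $c\eta^\epsilon$. The test $\min\{v-H,T\}$ gives $\int_E\mathcal E(\nabla v,\nabla H)\le T\nu(U)$. By \eqref{eq:mono} and \eqref{eq:decay}, $\int_E|\nabla v|^m\le C\eta^{1-\epsilon/s}$. Jensen's inequality yields
\[
\int_E|\nabla v|^q\ge\mu(E)^{1+|q|/m}\Big(\int_E|\nabla v|^m\Big)^{-|q|/m}
\ge c\,\eta^{\epsilon(1+|q|/m)-(1-\epsilon/s)|q|/m}.
\]
The last exponent is at most $-\beta$ when $\kappa$ is small.
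\end{proof}

\subsection{A metric uniformly equivalent to the Euclidean metric}
We prove Theorem~\ref{thm:bilip}. Take $\kappa$ from Lemma~\ref{lem:neck} with $n_0=n$, $K=e$, $s=m$ and $\beta=|q|/(2m)$. On the unit ball choose a smooth metric
\[
\mathbf g_L=\dd\rho^2+\varpi(\rho)^2\mathbf g_{\Sph^{n-1}},\qquad\kappa\rho\le\varpi\le\rho,
\]
with $\varpi=\rho$ near $0$ and near $1$, and $\varpi=\kappa\rho$ on $[\frac12e^{-\kappa L},\frac12]$. On this interval the substitution $\rho=\frac12e^{-\kappa t}$ gives $\mathbf g_L=\kappa^2\rho^2(\dd t^2+\mathbf g_{\Sph^{n-1}})$. So the sets $U_l=\{\rho<\frac12e^{-\kappa l}\}$ form a neck of length $L$, and $\mu(U_l)\ge ce^{-n\kappa l}$.

For $j\ge1$, divide the unit cube $\mathcal C_j$ centred at $2je_1$ into $2^{jn}$ equal cubes. In each inscribed ball put a scaled copy of $\mathbf g_{j^2}$, and keep the Euclidean metric elsewhere. The resulting metric is smooth and lies between $\kappa^2\dd x^2$ and $\dd x^2$.

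Suppose $u$ is a solution. By Theorem~\ref{thm:QSX}, $p+q>m-1$. Put $v=\log u$. Testing with $u^{1-m}\varphi$ gives
\[
\nu:=-\Delta_mv\ge(m-1)|\nabla v|^m+u^{p+q-m+1}|\nabla v|^q .
\]
For a unit-scale cutoff $\zeta$ equal to $1$ on $\mathcal C_j$, Young's inequality yields
\[
\int\zeta^m\dd\nu\le m\int\zeta^{m-1}|\nabla v|^{m-1}|\nabla\zeta|\le\tfrac12\int\zeta^m\dd\nu+C .
\]
Thus $\nu(\mathcal C_j)\le C$, and some inscribed ball $U\subset\mathcal C_j$ has $\nu(U)\le C2^{-jn}$. Also, \eqref{eq:harnack} on a ball $B_{Cj}$ shows that $u\ge cj^{-C}$ on $\mathcal C_j$. Multiply both distances and $v$ by $2^{j+1}$. Then $U$ carries the metric $\mathbf g_{j^2}$, and the rescaled quantities satisfy
\[
\int_U|\nabla v|^m\le C,\qquad\nu(U)\le C2^{-j},\qquad\int_U|\nabla v|^q\le Cj^C .
\]
Energy minimality and the Friedrichs inequality bound $\int_U|\nabla H|^m$ and $\int_U(v-H)^m$. For large $j$, Lemma~\ref{lem:neck} applies with $\eta=2^{-j}$ and gives $2^{j\beta}\le Cj^C$. This contradiction proves the theorem.

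\subsection{A metric of positive Ricci curvature}
We prove Theorem~\ref{thm:ric}. The metric has the form
\[
\mathbf g=e^{2\phi(x)}\dd x^2+e^{2\psi(x)}\mathbf g_{\Sph^k},\qquad x\in\R^3 .
\]
Derivatives of $\phi$ and $\psi$ are Euclidean. By the conformal and warped product formulas, the mixed Ricci components vanish, and the horizontal part is
\begin{align*}
\mathcal R[\phi,\psi]={}&-\partial^2\phi+\mathrm d\phi\otimes\mathrm d\phi-(\Delta\phi+|\partial\phi|^2)I\\
&-k\big(\partial^2\psi+\mathrm d\psi\otimes\mathrm d\psi-\mathrm d\phi\otimes\mathrm d\psi-\mathrm d\psi\otimes\mathrm d\phi+\langle\partial\phi,\partial\psi\rangle I\big).
\end{align*}
On unit vertical vectors the Ricci curvature equals
\begin{equation}\label{eq:vert}
(k-1)e^{-2\psi}-e^{-2\phi}\big(\Delta\psi+\langle\partial\phi,\partial\psi\rangle+k|\partial\psi|^2\big).
\end{equation}
If $\phi,\psi$ depend only on a Euclidean radius $\rho$, put $P=-\rho\phi'$ and $Z=k\rho\psi'$, and let a dot denote $\rho\,\mathrm d/\mathrm d\rho$. The radial and tangential eigenvalues of $\rho^2\mathcal R$ are then
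\begin{equation}\label{eq:eig}
2\dot P-\dot Z+Z(1-P-Z/k)\qquad\text{and}\qquad\dot P+P+(P-Z)(1-P).
\end{equation}

\paragraph{Step 1: the background.}
Put $a=(D-3)/(D-2)$. Then $a+a/k<1$, because $k>D-3$. With $\omega=\log(1+|x|^2)$, let
\[
\phi_0=-\frac a2\omega,\qquad\psi_0=\frac a{2k}\omega+\frac bk\log(\Lambda+\omega).
\]
Without the last term we would have $P=Z=a|x|^2/(1+|x|^2)$, and \eqref{eq:eig} would give $\mathcal R\ge c(1+|x|)^{-2}I$. The derivatives of order $i=1,2$ of that term are $O(\Lambda^{-1}(1+|x|)^{-i})$. Fix $\Lambda$ so large that $\mathcal R[\phi_0,\psi_0]\ge c(1+|x|)^{-2}I$.

\paragraph{Step 2: one narrow cone at each scale.}
Let $\kappa\in(0,\frac12]$; it will be fixed in Step 4. For $j\ge1$ use the coordinates $y=4^{-j}x-e_1$, and put $\rho=|y|$. The balls $\{\rho\le1/4\}$ are disjoint for different $j$. In the $j$th ball we add to $\phi_0$ and $\psi_0$ the functions
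\[
\phi_1=\int_\rho^{1/4}P(t)\frac{\mathrm dt}t,\qquad\psi_1=-\frac1k\int_\rho^{1/4}Z(t)\frac{\mathrm dt}t,
\qquad 0\le Z\le P\le1-\kappa .
\]
The tensor $\mathcal R$ is linear in second derivatives and quadratic in first derivatives. So in the coordinates $y$,
\begin{equation}\label{eq:cross}
\mathcal R[\phi_0+\phi_1,\psi_0+\psi_1]\ge\mathcal R[\phi_1,\psi_1]+(c_1-C_1P/\rho)I,
\end{equation}
where $c_1>0$ and $C_1\ge1$ depend only on the background. We define smooth $P,Z$ on three intervals, in terms of a small $\varepsilon\le\kappa/2$ and $\rho_1=\varepsilon\kappa/(8C_1)$.

(i) For $\rho\ge\rho_1$ let $P=Z=\varepsilon\xi(\rho)$. Here $\xi$ is a fixed cutoff, equal to $1$ on $[0,\frac18]$ and to $0$ near $\frac14$. For $\rho\le\frac18$, \eqref{eq:eig} gives $\mathcal R[\phi_1,\psi_1]\ge\varepsilon I/(2\rho^2)$, and $1/(2\rho^2)-C_1/\rho\ge-C_1^2/2$. For $\rho\ge\frac18$ the new terms are $O(\varepsilon)$. So the right side of \eqref{eq:cross} is at least $(c_1-C\varepsilon)I$. Fix $\varepsilon$ so that this is positive.

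(ii) On an interval $[\rho_2,\rho_1]$ keep $Z=\varepsilon$, and let $P$ pass monotonically from $\varepsilon$ at $\rho_1$ to $1-\kappa$ at $\rho_2$, with $|\dot P|\le\varepsilon\kappa/8$. The radius $\rho_2>0$ is independent of $j$. Both numbers in \eqref{eq:eig} are at least $\varepsilon\kappa/4$.

(iii) Put $L_j=\lceil\sqrt j\,\rceil$ and $\tau_j=\rho_2e^{-L_j-2}$. For $\rho\le\rho_2$ let
\[
P=(1-\kappa)\sigma(\rho/\tau_j),\qquad Z=\varepsilon\sigma(\rho/\tau_j).
\]
Here $\sigma$ is smooth and nondecreasing, $\sigma(t)=t^2$ near $0$, and $\sigma=1$ on $[1,\infty)$. Then $\phi_1,\psi_1$ are smooth at $y=0$. Since $2\dot P\ge\dot Z\ge0$, both numbers in \eqref{eq:eig} are at least $\varepsilon\kappa P/2$.

In (ii) and (iii) we thus have $\mathcal R[\phi_1,\psi_1]\ge\varepsilon\kappa P(4\rho^2)^{-1}I\ge C_1P\rho^{-1}I$. So the modified pair $(\phi,\psi)$ has $\mathcal R>0$ everywhere.

\paragraph{Step 3: vertical curvature, distance, and volume.}
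Outside the modified balls, the bracket in \eqref{eq:vert} is $O((1+|x|)^{-2})$, and $e^{\psi_0-\phi_0}/(1+|x|)$ is bounded. In the $j$th ball the bracket is $O((4^j\tau_j)^{-2})$. Since $\psi_1\le0\le\phi_1$, in that ball
\begin{equation}\label{eq:thin}
\frac{e^{\psi-\phi}}{4^j\tau_j}\le C4^{-j(1-a-a/k)}j^{b/k}e^{\sqrt j}\longrightarrow0 .
\end{equation}
So $e^{2\psi-2\phi}$ times the bracket is bounded on $\R^3$. Subtracting a large constant from $\psi$ makes \eqref{eq:vert} positive and leaves $\mathcal R$ unchanged. Hence $\Ric>0$.

We have $1\le e^{\phi_1}\le\rho^{\kappa-1}$, and $\rho^{\kappa-1}$ has uniformly bounded integrals along line segments in the ball. Thus the metric is complete and $r\asymp|x|^{1-a}$ for large $|x|$. The background volume density is comparable to $|x|^{-2a}(\log|x|)^b$. The extra factor $e^{3\phi_1+k\psi_1}$ lies between $1$ and the integrable function $\rho^{3\kappa-3}$. As $(3-2a)/(1-a)=D$, we obtain $V(R)\asymp R^D(\log R)^b$.

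\paragraph{Step 4: the necks.}
Over the $j$th ball put
\[
U^{(j)}=\{\rho<\rho_2\}\times\Sph^k,\qquad U_l=\{\rho<\rho_2e^{-l-2}\}\times\Sph^k\quad(0\le l\le L_j).
\]
Since $P,Z\le1$, the oscillations of $\phi$ and $\psi$ on each shell are bounded in terms of the background alone. By \eqref{eq:thin}, for large $j$ the fibre is smaller than the base of the shell. So the $U_l$ form a neck with $n_0=3$ and with $K$ \emph{independent of $\kappa$}. The exponent $s$ in \eqref{eq:harnack} depends only on $m$ and $k$. We may therefore fix $\kappa$ by Lemma~\ref{lem:neck}, with this $s$ and $\beta=b\gamma-1$. From now on constants may depend on $\kappa$.

\paragraph{Step 5: the mass recurrence.}
Suppose $u$ is a solution, and let $\nu=-\Delta_mu$. In this step put $R_j=C4^{j(1-a)}$, with $C$ so large that $U^{(i)}\subset B_{R_j}$ for $i\le j$. Define
\[
\iota_j=\einf_{B_{R_j}}u,\qquad N_j=V(R_j)R_j^{-m}\iota_j^{m-1},\qquad
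S_j=\sum_{i\le j}\nu(U^{(i)}),\qquad\eta_j=\frac{\nu(U^{(j)})}{N_j}.
\]
The source is positive almost everywhere, so \eqref{eq:flux} gives $0<S_1\le S_j\le CN_j$. In particular $\eta_j\le C$.

Pass to the metric $R_j^{-2}\mathbf g$, the measure $\mu/V(R_j)$, and the function $v=u/\iota_j$ on $U=U^{(j)}$. The Riesz mass of $v$ in $U$ is $\eta_j$. Since $p>0$ and $v\ge1$, inequality \eqref{eq:main} gives
\begin{equation}\label{eq:eta}
\eta_j\ge R_j^{m-q}\iota_j^{p+q-m+1}\int_U|\nabla v|^q
=\frac{R_j^QN_j^\gamma}{V(R_j)^\gamma}\int_U|\nabla v|^q
\ge cj^{-1-\beta}N_j^\gamma\int_U|\nabla v|^q .
\end{equation}

We check the hypotheses of Lemma~\ref{lem:neck}, uniformly for large $j$. The factor $e^{3\phi_1+k\psi_1}$ is nonincreasing in $\rho$ and equals $c\rho^{3\kappa+\varepsilon-3}$ on $[\tau_j,\rho_2]$. So the normalized volume of $U_l$ is at least $ce^{-4\kappa l}$. Next, $0\le H\le v$, and $\int_Uv^s\le C$ by \eqref{eq:harnack}. The hypersurface $\{\rho=\rho_2/e\}$ is at distance at least $c$ from both $\partial U$ and $U_0$. The second estimate in \eqref{eq:harnack} and doubling bound $H$ on this hypersurface, and the maximum principle bounds $H$ inside it. Caccioppoli's inequality then gives $\int_{U_0}|\nabla H|^m\le C$.

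First apply the lemma with $\eta=1$. By \eqref{eq:eta} and $N_j\ge cS_1$, we get $\eta_j\ge cj^{-1-\beta}$, which exceeds $e^{-\lambda L_j}$ for large $j$. We may then apply it with $\eta=\min\{\eta_j,1\}$, and obtain $\eta_j^{1+\beta}\ge cj^{-1-\beta}N_j^\gamma$. With $\gamma'=\gamma/(1+\beta)$, this means
\[
S_j-S_{j-1}=\eta_jN_j\ge\frac cjN_j^{1+\gamma'}\ge\frac cjS_j^{1+\gamma'} .
\]
But
\[
\sum_{j\ge2}\frac{S_j-S_{j-1}}{S_j^{1+\gamma'}}\le\int_{S_1}^\infty\frac{\mathrm dt}{t^{1+\gamma'}}<\infty,
\]
whereas $\sum1/j$ diverges. This proves Theorem~\ref{thm:ric}.

\subsection{Unresolved cases}
For $q<0$, $\Ric\ge0$ and $V(R)\asymp R^D(\log R)^b$, we do not determine the logarithmic exponent beyond which existence is forced. If $D>3$, the critical value of $b\gamma$ lies between $1+|q|/m$ and $1+2|q|/(m-1)$. If $D\le3$, we have no counterexample with $\Ric\ge0$. The solution in Theorem~\ref{thm:neg} is not claimed to be $C^1$. Finally, we do not decide whether the lower Ricci bound can be dropped from Theorem~\ref{thm:S} when $q>m$.

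\begin{thebibliography}{99}
\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.
\bibitem{Caf} L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries, Part I, \emph{Rev. Mat. Iberoam.} 3 (1987).
\bibitem{CSC} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoam.} 9 (1993).
\bibitem{DZ} Q. Deng and X. Zhao, Failure of strong unique continuation for harmonic functions on RCD spaces, arXiv:2204.13889.
\bibitem{GS} A. Grigor'yan and Y. Sun, On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 67 (2014).
\bibitem{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky, Superlinear elliptic inequalities on manifolds, \emph{J. Funct. Anal.} 278 (2020); arXiv:1810.03055.
\bibitem{GHS} Q. Gu, X. Huang and Y. Sun, Sharp criteria for nonlocal elliptic inequalities on manifolds, arXiv:2304.02808.
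\bibitem{Hol} I. Holopainen, Volume growth, Green's functions, and parabolicity of ends, \emph{Duke Math. J.} 97 (1999).
\bibitem{HNW} E. Hupp, A. Naber and K.-H. Wang, Lower Ricci curvature and nonexistence of manifold structure, arXiv:2308.03909.
\bibitem{KM} J. Kinnunen and O. Martio, Sobolev space properties of superharmonic functions on metric spaces, \emph{Results Math.} 44 (2003).
\bibitem{Lie} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).
\bibitem{MRS} L. Mari, M. Rigoli and A. G. Setti, On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds, arXiv:1905.00216.
\bibitem{QS} Y. Qin and Y. Sun, Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds, arXiv:2610.22803.
\bibitem{QSX} Y. Qin, Y. Sun and J. Xiao, Sharp volume tests and entropy thresholds for quasilinear elliptic inequalities with gradient reactions, arXiv:2610.35688.
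\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, Cambridge University Press, 2002.
\bibitem{SXX} Y. Sun, J. Xiao and F. Xu, A sharp Liouville principle for $\Delta_mu+u^p|\nabla u|^q\le0$ on geodesically complete noncompact Riemannian manifolds, \emph{Math. Ann.} 384 (2022).
\bibitem{Tol} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984).
\bibitem{WZ} X. Wang and L. Zhang, Local gradient estimate for $p$-harmonic functions on Riemannian manifolds, \emph{Comm. Anal. Geom.} 19 (2011).
\end{thebibliography}
\end{document}
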